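\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\paragraph{\textmd{\emph{#1}}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}

\title{Uniqueness and sharp stability in a generalized Wirtinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of $\|u'\|_p/\|u\|_q$ in an interval, under the constraint that $|u|^{r-2}u$ has zero integral. Minimizers are known to be odd if and only if $q\le(2r-1)p$.

We prove that for all exponents, and in particular beyond this threshold, the minimizer is unique up to reflection and multiplication by a constant, and that there are no other local minimizers. Its asymmetry is a monotone function of each of the three exponents. We also estimate the distance from the set of minimizers in terms of the deficit, with the optimal rate for all exponents, both in the uniform norm and in the gradient norm.

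The main tool is a representation of the reduced energy as an Abel-type integral.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 26D10, 49R05, 34C23.
\end{abstract}

\section{Introduction}

Let $p>1$, $q>1$, $r>1$ be real numbers, and let
$$p_*:=\frac{p}{p-1},\qquad \theta:=\frac1{p_*}+\frac1q,\qquad q_c:=(2r-1)p.$$
Given a bounded interval $I$, we call $u\in W^{1,p}(I)$ \emph{admissible} if $u\not\equiv0$ and
\begin{equation}\label{constraint}
\int_I|u(x)|^{r-2}u(x)\,dx=0.
\end{equation}
The \emph{generalized Wirtinger inequality} says that
$$Q(u):=|I|^{\theta}\,\frac{\|u'\|_{p}}{\|u\|_{q}}$$
has a positive infimum $\lambda_W=\lambda_W(p,q,r)$ among admissible functions. If (\ref{constraint}) is replaced by Dirichlet boundary conditions, the infimum is the \emph{Poincar\'e constant} $\lambda_P=\lambda_P(p,q)$.

The quotient is invariant under affine changes of $x$, so we state all results for $I=[0,1]$, and ``odd'' refers to the midpoint. As in \cite{GGR}, a \emph{local minimizer} is an admissible $u\in C^1$ that minimizes $Q$ among the admissible functions in some $C^1$ neighborhood of $u$.

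The state of the art is the following result, whose final form is due to Ghisi, Gobbino and Rovellini \cite{GGR} (see also the recent survey \cite{NS}).

\begin{thmbibl}[Symmetry and asymmetry]\label{thm:A}
Let $p,q,r>1$.
\begin{enumerate}
\item If $q\le q_c$, then $\lambda_W=\lambda_P$, and local and global minimizers are the nonzero multiples of one odd function.
\item If $q>q_c$, then $\lambda_W<\lambda_P$, and no local or global minimizer is odd.
\end{enumerate}
\end{thmbibl}

Some stages of its history are listed below.

\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|l|}
\hline
Year & Reference & Result\\
\hline\hline
1992 & \cite{DGS} & $r=2$: symmetry for $q\le2p$, asymmetry for large $q$\\ \hline
1998 & \cite{BKN} & $r=2$: asymmetry for $q>3p$\\ \hline
2002 & \cite{N} & $r=2$: symmetry for $q\le3p$ (computer assisted)\\ \hline
2003 & \cite{CD} & asymmetry for $q>q_c$\\ \hline
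2011 & \cite{GN} & symmetry for $q\le q_c$ (computer assisted)\\ \hline
2018 & \cite{GGR} & analytic proof of symmetry, local asymmetry for $q>q_c$\\ \hline
\end{tabular}
\end{center}

Statement (2) of Theorem~\ref{thm:A} only rules out one candidate. It does not say how many minimizers there are, whether local minimizers are global, or whether further bifurcations or jumps occur as $q$ grows. To our knowledge these questions were open even for $p=r=2$. We answer them for all exponents.

\begin{thm}[Uniqueness]\label{thm:unique}
For every $p,q,r>1$ there exists an increasing function $u_*\in C^1([0,1])$ such that, for every admissible $u$, the following are equivalent:
\begin{itemize}
\item $u$ is a global minimizer,
\item $u$ is a local minimizer,
\item $u(x)=k\,u_*(x)$ or $u(x)=k\,u_*(1-x)$ for some constant $k\ne0$.
\end{itemize}
If $q\le q_c$, then $u_*$ is odd. If $q>q_c$, then $m_*:=-u_*(0)/u_*(1)$ belongs to $(0,1)$.
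\end{thm}

The number $1-m_*$ measures the asymmetry of the minimizer. Our second result describes how it varies with the exponents.

\begin{thm}[The asymmetric branch]\label{thm:branch}
In the region $q>q_c$, both $m_*$ and $\lambda_W$ are smooth functions of $(p,q,r)$, with the following properties.
\begin{enumerate}
\item $m_*$ is strictly decreasing in $q$, and strictly increasing in $p$ and in $r$.
\item $\lambda_W$ is strictly increasing in $r$.
\item For fixed $p$ and $r$ there are positive constants $C_1$, $C_2$ such that, as $q\to q_c^+$,
$$1-m_*\sim C_1(q-q_c)^{1/2},\qquad\lambda_P-\lambda_W\sim C_2(q-q_c)^2.$$
\end{enumerate}
\end{thm}

Croce and Dacorogna \cite[Remark~1.2(vi)]{CD} asked, in the equivalent periodic setting, which $r\in[2,q+1]$ gives the smallest constant. By statement~(2) and Theorem~\ref{thm:A}, the minimum is always attained at $r=2$.

Our third result makes Theorem~\ref{thm:unique} quantitative, on both sides of the threshold. Let $\mathcal E$ be the set of minimizers, and for admissible $u$ let
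$$\delta(u):=Q(u)-\lambda_W,\qquad d_\infty(u):=\inf_{v\in\mathcal E}\frac{\|u-v\|_\infty}{\|u\|_\infty},\qquad d_p(u):=\inf_{v\in\mathcal E}\frac{\|u'-v'\|_p}{\|u'\|_p}.$$
Let us also set $\omega(0):=0$ and, for $h>0$,
$$\omega(h):=\begin{cases}h&\text{if }r>2-1/p,\\ h\,[\log(2+1/h)]^{1/p}&\text{if }r=2-1/p,\\ h^{\,r-1+1/p}&\text{if }r<2-1/p.\end{cases}$$

\begin{thm}[Sharp stability]\label{thm:stab}
For every $p,q,r>1$ there exists a constant $C$ such that every admissible $u$ satisfies, with $\delta=\delta(u)$,
$$\begin{array}{l@{\qquad}l@{\qquad}l}
d_\infty(u)\le C\delta^{1/2},& d_p(u)\le C\delta^{1/\max\{2,p\}}&\text{if }q<q_c,\\[1ex]
d_\infty(u)\le C\delta^{1/4},& d_p(u)\le C\delta^{1/\max\{4,p\}}&\text{if }q=q_c,\\[1ex]
d_\infty(u)\le C\delta^{1/2},& d_p(u)\le C\delta^{1/\max\{2,p\}}+C\omega(\delta^{1/2})&\text{if }q>q_c.
\end{array}$$
In none of these estimates can the right-hand side be replaced by a function of smaller order as $\delta\to0^+$.
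\end{thm}

For instance, when $p=2$, $q>q_c$ and $r<3/2$, the deficit controls $d_2^{\,4/(2r-1)}$ and no lower power of $d_2$.

We do not obtain a closed formula for $\lambda_W$ when $q>q_c$. We identify it, up to an explicit factor, with the value of a function of one variable at its only positive stationary point. The constant in Theorem~\ref{thm:stab} is not explicit.

Section~\ref{sec:literature} fixes the notation and places our arguments in the literature. Section~\ref{sec:J} contains the key step, the study of the function of one variable just mentioned. The three theorems are proved in sections~\ref{sec:unique}, \ref{sec:branch} and~\ref{sec:stab}.

\section{Survey of earlier work}\label{sec:literature}

From now on $a:=r-1$, and $y^{[s]}:=|y|^s\operatorname{sgn}y$ denotes the signed power.

\head{The auxiliary function}
After rescaling, the Euler equation has the first integral $|u'|^p=F_\mu(u)$, where
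$$F_\mu(y):=1+\mu y^{[a]}-|y|^q.$$
For $y>0$ we have $F_\mu(y)=y^a(\mu-\psi(y))$, with
$$\psi(y):=y^{q-a}-y^{-a},\qquad\psi'(y)=y^{-a-1}\big((q-a)y^q+a\big).$$
Let $\bar\mu:=\sup\psi>0$, so that $\bar\mu=+\infty$ when $q>a$. If $q\ge a$, then $\psi$ is increasing, and we set $M:=(-\bar\mu,\bar\mu)$. If $q<a$, then $\psi$ increases up to the value $\bar\mu$ and then decreases, and we set $M:=[-\bar\mu,\bar\mu]$.

Let $V$ be the inverse of the increasing branch of $\psi$. It is smooth in $(-\infty,\bar\mu)$, and
\begin{equation}\label{V}
V(0)=1,\qquad 1+sV(s)^a=V(s)^q,\qquad V'=\frac{V^{a+1}}{(q-a)V^q+a}>0.
\end{equation}
For $\mu\in M$, the zeros of $F_\mu$ closest to the origin are $y_-:=-V(-\mu)$ and $y_+:=V(\mu)$. They are simple if $|\mu|<\bar\mu$. The ratio
$$m(\mu):=V(-\mu)/V(\mu)$$
is decreasing, with $m(0)=1$, and when $q\ge a$ it tends to $0$ as $\mu\to\bar\mu$. We set
$$J(\mu):=\int_{y_-}^{y_+}F_\mu(y)^{1/p_*}\,dy,\qquad K(\mu):=\int_{y_-}^{y_+}\frac{y^{[a]}}{F_\mu(y)^{1/p}}\,dy,$$
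where $K(\pm\bar\mu)$ may be infinite.

\head{Previous results on $J$}
The function $J$ was introduced, for $r=2$, by Buslaev, Kondrat'ev and Nazarov \cite{BKN}. Its relevance comes from the formula $\lambda_W=\theta^\theta p_*^{1/p_*}q^{1/q}\min J$. It is known that $J'(\mu)>0$ for $\mu>0$ when $q\le q_c$ (see \cite{N,GN,GGR}), and that $J''(0)<0$ when $q>q_c$ (see \cite{BKN,CD,GN}). In the second case $J$ has at least one positive stationary point, and we have to show that there is only one.

Like the proof of symmetry in \cite{GGR}, ours starts with a nonlinear substitution. The one in \cite{GGR} gives a pointwise inequality between two integrands when $q\le q_c$. We use a different one, which produces an integrand with at most one change of sign for all exponents. The facts just recalled are reproved along the way, and Theorem~\ref{thm:A} is used only to identify $\lambda_P$.

\head{Variations}
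The reparametrizations that give the first integral in section~\ref{sec:unique} are those of \cite{CD}. The idea of building competitors from solutions with small $\mu$ comes from Rovellini's thesis, as reported in \cite[Section~2]{GGR}. The use of Young's inequality in Lemma~\ref{lemma:normal} is a classical device for one-dimensional problems.

\head{Previous stability results}
Reducing a stability estimate to a local one by compactness goes back to Bianchi and Egnell \cite{BE}. The exponent $\max\{2,p\}$ was found by Figalli and Zhang \cite{FZ} for the Sobolev inequality in $\re^n$. Frank \cite{F} proved sharp quartic estimates for some Sobolev inequalities at a bifurcation point. For Poincar\'e inequalities with Dirichlet conditions we refer to \cite{BK,YZ}. We are not aware of previous stability results for $\lambda_W$ with general exponents.

\section{Stationary points of the auxiliary function}\label{sec:J}

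Let us set
$$\gamma:=1+\frac q{p_*},\qquad\kappa:=\frac{\gamma-1}{\gamma}=\frac{q}{q+p_*},\qquad\Phi_\beta(s):=V(s)^\beta+V(-s)^\beta\quad(\beta>0).$$
The threshold enters through the identity
\begin{equation}\label{threshold}
\gamma+2a-q=\frac{q_c-q}{p}.
\end{equation}

\begin{lemma}\label{lemma:abel}
For every $\mu\in M$ we have
\begin{equation}\label{abel}
J(\mu)=\kappa\int_0^1\frac{\Phi_\gamma(\mu t^a)}{(1-t^q)^{1/p}}\,dt,\qquad
K(\mu)=p_*\kappa\int_0^1\frac{t^a\,\Phi_\gamma'(\mu t^a)}{(1-t^q)^{1/p}}\,dt.
\end{equation}
In particular $J$ is even and continuous in $M$. For $|\mu|<\bar\mu$ it is smooth, and $K=p_*J'$. In the region $q>a$ it is jointly smooth in $(\mu,p,q,r)$.
\end{lemma}

\head{Proof}
We use the substitution
\begin{equation}\label{subst}
y=t\,V(\mu t^{[a]}),\qquad t\in(-1,1).
\end{equation}
With $V$ and $V'$ evaluated at $s=\mu t^{[a]}$, formulas (\ref{V}) give
\begin{equation}\label{subst2}
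F_\mu(y)=V^q\,(1-|t|^q),\qquad\frac{dy}{dt}=V+asV'=qV^{q-a}V'>0,
\end{equation}
and $t=\pm1$ corresponds to $y=y_\pm$. Hence
$$K(\mu)=q\int_{-1}^1t^{[a]}(1-|t|^q)^{-1/p}\,V^{\gamma-1}V'\,dt,$$
which is the second formula because $q/\gamma=p_*\kappa$. In the same way
$$J(\mu)=\int_{-1}^1(1-|t|^q)^{1/p_*}\Big(V^\gamma+\frac t\gamma\,\frac{d}{dt}V^\gamma\Big)\,dt.$$
We integrate the last term by parts, using
$$\frac d{dt}\big[t(1-|t|^q)^{1/p_*}\big]=(1-|t|^q)^{1/p_*}-(\gamma-1)|t|^q(1-|t|^q)^{-1/p},$$
and we obtain $J(\mu)=\kappa\int_{-1}^1V^\gamma(1-|t|^q)^{-1/p}\,dt$. The remaining claims follow by dominated convergence.\qed

\medskip
The sign of $\Phi_\beta'$ is governed by a sum of three hyperbolic sines.

\begin{lemma}\label{lemma:sinh}
Let $\beta>0$, let $d:=q-\beta$, and let
$$S_\beta(\tau):=a\sinh((q+\beta)\tau)-q\sinh((d-2a)\tau)-(q-a)\sinh(d\tau).$$
Then $S_\beta'(0)=2q(2a-d)$, and the following hold.
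\begin{enumerate}
\item If $\beta\ge q-2a$, then $S_\beta>0$ in $(0,+\infty)$ and $S_\beta'''(0)>0$.
\item If $\beta<q-2a$, there is $\tau_\beta>0$ such that $S_\beta<0$ in $(0,\tau_\beta)$ and $S_\beta>0$ in $(\tau_\beta,+\infty)$.
\end{enumerate}
\end{lemma}

\head{Proof}
We have $S_\beta(\tau)=\sum_{n\text{ odd}}c_n\tau^n/n!$, where
$$c_n=a(q+\beta)^n-q(d-2a)^n-(q-a)d^n,\qquad c_1=2q(2a-d).$$

If $d\le2a$, then $a(q+\beta)-(q-a)d=q(2a-d)\ge0$. Since $q+\beta>|d|$, for odd $n\ge3$ we get $a(q+\beta)^n>a(q+\beta)d^{n-1}\ge(q-a)d^n$, and hence $c_n>0$. Since $c_1\ge0$, this proves~(1).

If $d>2a$, then $q>a$ and $0<d-2a<d<q+\beta$. Thus $c_n/(q+\beta)^n$ increases from a negative value to the limit $a$. Hence there is an even integer $j\ge2$ such that $c_n\le0$ for $n<j$ and $c_n>0$ for $n>j$. Then $\tau^{-j}S_\beta(\tau)$ increases strictly from $-\infty$ to $+\infty$, which proves~(2).\qed

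\begin{lemma}\label{lemma:Phi}
For every $\beta>0$ we have $\Phi_\beta''(0)=2\beta(\beta+2a-q)/q^2$, and the following hold.
\begin{enumerate}
\item If $\beta\ge q-2a$, then $\Phi_\beta'>0$ in $(0,\bar\mu)$. If $\beta=q-2a$, then $\Phi_\beta^{(4)}(0)>0$.
\item If $\beta<q-2a$, there is $s_\beta>0$ such that $\Phi_\beta'<0$ in $(0,s_\beta)$ and $\Phi_\beta'>0$ in $(s_\beta,+\infty)$. Moreover, $s\Phi_\beta'(s)$ is increasing in $[s_\beta,+\infty)$.
\end{enumerate}
\end{lemma}

\head{Proof}
Let $v:=V(s)$ and $m:=m(s)=e^{-2\tau}$. Then $\tau$ is an increasing function of $s$, with $\tau\sim s/q$ as $s\to0$. The relation $\psi(mv)=-\psi(v)$ gives
\begin{equation}\label{vq}
v^q=\frac{1+m^a}{m^a+m^q}.
\end{equation}
It follows that
$$(q-a)v^q+a=\frac{A}{m^a+m^q},\qquad(q-a)(mv)^q+a=\frac{m^aB}{m^a+m^q},$$
where
$$A:=q-a+qm^a+am^q,\qquad B:=a+qm^{q-a}+(q-a)m^q.$$
By (\ref{V}), both $A$ and $B$ are positive, and
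\begin{equation}\label{Phi'}
\Phi_\beta'(s)=\beta v^{\beta-1}V'(s)\Big(1-m^\beta\frac AB\Big).
\end{equation}
Grouping the six terms in pairs, we find
$$B-m^\beta A=a(1-m^{q+\beta})+q(m^{q-a}-m^{\beta+a})+(q-a)(m^q-m^\beta)=2m^{(q+\beta)/2}S_\beta(\tau).$$
Therefore $\Phi_\beta'(s)$ equals $S_\beta(\tau)$ times a positive factor, which tends to $\beta/q^2$ as $s\to0$. All the claims except the last one now follow from Lemma~\ref{lemma:sinh}.

For the last claim we have $q>2a$. Let $\chi(\tau):=(2\tau)^{-1}\log(A/B)$. This function does not depend on $\beta$, and
\begin{equation}\label{chi}
1-m^\beta A/B=1-\exp\big(-2\tau(\beta-\chi(\tau))\big).
\end{equation}
Hence $S_\beta(\tau)$ has the sign of $\beta-\chi(\tau)$, for every $\beta>0$. We have $\chi<q-2a$ by Lemma~\ref{lemma:sinh}(1), and $\chi>0$ because
$$A-B=(q-2a)(1-m^q)+q(m^a-m^{q-a})>0.$$
Given $\tau_1>0$, we can thus apply Lemma~\ref{lemma:sinh}(2) with the exponent $\beta_1:=\chi(\tau_1)$. Since $S_{\beta_1}(\tau_1)=0$, we obtain $\chi(\tau)<\beta_1$ for all $\tau>\tau_1$. This shows that $\chi$ is decreasing, and therefore (\ref{chi}) is positive and increasing for $\tau>\tau_\beta$. The function
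$$s\,v^{\beta-1}V'(s)=v^\beta\,\frac{v^q-1}{(q-a)v^q+a}$$
is also positive and increasing for $s>0$, and we conclude by (\ref{Phi'}).\qed

\medskip
The kernel in (\ref{abel}) need not preserve the number of sign changes. The last assertion of Lemma~\ref{lemma:Phi} is what lets us pass from $\Phi_\gamma$ to $J$.

\begin{prop}\label{prop:J}
Let $p,q,r>1$.
\begin{enumerate}
\item If $q\le q_c$, then $K(\mu)>0$ for every positive $\mu\in M$. Moreover $J''(0)>0$ if $q<q_c$, while $J''(0)=0$ and $J^{(4)}(0)>0$ if $q=q_c$.
\item If $q>q_c$, there is $\mu_*>0$ such that $J'<0$ in $(0,\mu_*)$ and $J'>0$ in $(\mu_*,+\infty)$. Moreover $J''(0)<0$ and $J''(\mu_*)>0$.
\end{enumerate}
\end{prop}

\head{Proof}
Statement (1) and the sign of $J''(0)$ follow from (\ref{threshold}), (\ref{abel}) and Lemma~\ref{lemma:Phi}.

Let $q>q_c$. We set $g(z):=z^a\Phi_\gamma'(z^a)$ and $k(t):=(1-t^q)^{-1/p}$. By Lemma~\ref{lemma:Phi} there is $z_0>0$ such that $g$ is negative in $(0,z_0)$, and positive and increasing in $(z_0,+\infty)$. By (\ref{abel}),
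$$E(\nu):=\kappa^{-1}\nu^{a+1}J'(\nu^a)=\nu\int_0^1g(\nu t)k(t)\,dt.$$
This is negative for $0<\nu\le z_0$. For $\nu>z_0$ we separate the positive and the negative part of $g$, and we substitute $z=\nu t$ in the latter only:
$$E(\nu)=\nu\int_0^1g^+(\nu t)k(t)\,dt-\int_0^{z_0}|g(z)|\,k(z/\nu)\,dz.$$
The first term is nondecreasing and tends to $+\infty$, because $g^+$ is nondecreasing. The last integral has a negative derivative with respect to $\nu$, because $k'>0$. Hence $E'>0$ in $(z_0,+\infty)$ and $E\to+\infty$. So $E$ has exactly one positive zero, and this zero is simple.\qed

\medskip
We set $\mu_*:=0$ when $q\le q_c$. In all cases the minimum points of $J$ in $M$ are $\pm\mu_*$.

\section{Uniqueness of local and global minimizers}\label{sec:unique}

\head{Profiles}
For $|\mu|<\bar\mu$ let $f_\mu:=F_\mu^{1/p}$. The function $y\mapsto\int_0^y1/f_\mu$ maps $[y_-,y_+]$ onto an interval $[-T_-,T_+]$, whose length we call $T$. Let $U_\mu$ be its inverse, extended to $\re$ by the constants $y_\pm$. Then $U_\mu\in C^1(\re)$ and
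$$U_\mu'=f_\mu(U_\mu),\qquad\int_{-T_-}^{T_+}(U_\mu')^p\,dx=J(\mu),\qquad\int_{-T_-}^{T_+}U_\mu^{[a]}\,dx=K(\mu).$$
In $(-T_-,T_+)\setminus\{0\}$ the derivative of $(U_\mu')^{p-1}$ is $F_\mu'(U_\mu)/p_*$. Hence $(U_\mu')^{p-1}$ vanishes linearly at both endpoints.

The substitution (\ref{subst}) expresses all profiles in terms of $U_0$. Indeed, let
$$\Lambda:=qV^{q/p_*-a}V',\qquad x_\mu(\zeta):=\int_0^\zeta\Lambda\big(\mu U_0(t)^{[a]}\big)\,dt.$$
From (\ref{subst2}) we obtain, for every $\zeta\in\re$, that
\begin{equation}\label{profiles}
U_\mu(x_\mu(\zeta))=U_0(\zeta)\,V\big(\mu U_0(\zeta)^{[a]}\big),\qquad
U_\mu'(x_\mu(\zeta))=U_0'(\zeta)\,V\big(\mu U_0(\zeta)^{[a]}\big)^{q/p}.
\end{equation}

Finally, let $P:=\int_{y_-}^{y_+}|y|^qF_\mu^{-1/p}\,dy$. Writing $F_\mu^{1/p_*}=F_\mu F_\mu^{-1/p}$ we get $J=T+\mu K-P$, while an integration by parts gives $p_*J=qP-a\mu K$. Therefore
\begin{equation}\label{T}
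T=\frac{J(\mu)}\kappa-\Big(1-\frac aq\Big)\mu K(\mu).
\end{equation}

\head{A formula for the quotient}
Let $\Theta(t):=t^{-1/p_*}(1-t)^{-1/q}$ for $t\in(0,1)$. This function is uniformly convex, and its minimum point is $t=\kappa$. Suppose that $u$ is admissible in an interval of length $L$, and that
\begin{equation}\label{balance}
\int|u'|^p\,dx=\int F_\mu(u)\,dx=:X.
\end{equation}
Then $\int|u|^q\,dx=L-X$ because of (\ref{constraint}), and hence
\begin{equation}\label{QX}
Q(u)=X\,\Theta(X/L).
\end{equation}
We denote the remainder in Young's inequality by
$$Y(\xi,\eta):=\frac{|\xi|^p}p+\frac{\eta^p}{p_*}-\xi\eta^{p-1}\ge0\qquad(\xi\in\re,\ \eta\ge0).$$

\begin{lemma}\label{lemma:normal}
Let $u$ be admissible. After multiplying $u$ by a nonzero constant and making an affine change of $x$, some minimum point of $u$ precedes some maximum point, and (\ref{balance}) holds for some nonnegative $\mu\in M$, with $X\ge J(\mu)$. If $\mu<\bar\mu$, then in addition the range of $u$ is $[y_-,y_+]$, and
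\begin{equation}\label{young}
\int Y(u',f_\mu(u))\,dx\le2\,(X-J(\mu)).
\end{equation}
\end{lemma}

\head{Proof}
We choose the sign of $u$ so that the ratio $-\min u/\max u$ is at most $1$. If this ratio equals $m(\mu)$ for some $\mu\in M$, we take that $\mu$. Otherwise $q<a$, and we take $\mu=\bar\mu$. Then we scale $u$ so that $\min u=y_-$. In the first case $\max u=y_+$. In the second case $\max u>y_+$, but $F_{\bar\mu}\ge0$ in $(0,+\infty)$. So $F_\mu(u)\ge0$ in both cases.

A dilation of $x$ yields (\ref{balance}), and a reflection, if needed, orders the extremum points. By Young's inequality,
$$X=\int\Big(\frac{|u'|^p}p+\frac{F_\mu(u)}{p_*}\Big)dx\ge\int|u'|F_\mu(u)^{1/p_*}\,dx\ge J(\mu).$$
If $\mu<\bar\mu$, let $I_0$ be an interval going from a minimum point to a maximum point. Then $\int_{I_0}u'f_\mu(u)^{p-1}\,dx=J(\mu)$, so that
$$X-J(\mu)=\int_{I_0}Y(u',f_\mu(u))\,dx+\int_{I\setminus I_0}\Big(\frac{|u'|^p}p+\frac{F_\mu(u)}{p_*}\Big)dx.$$
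The last integrand is at least $Y(u',f_\mu(u))/2$, and (\ref{young}) follows.\qed

\begin{lemma}\label{lemma:window}
For small $\mu$ there is $h=O(J'(\mu))$ such that the restriction $w_\mu$ of $U_\mu$ to $[-T_-+h,T_++h]$ is admissible, and
$$Q(w_\mu)=\Theta(\kappa)J(\mu)+o\big(J'(\mu)^2\big)\qquad\text{as }\mu\to0.$$
After rescaling to $[0,1]$, we have $w_\mu\to w_0$ in $C^1$.
\end{lemma}

\head{Proof}
The integral of $U_\mu^{[a]}$ over $[-T_-+h,T_++h]$ equals $K=K(\mu)$ when $h=0$. For small $\mu$ and $h$, its derivative with respect to $h$ is larger than a positive constant. Hence it vanishes for some $h=O(K)$.

The function $w_\mu$ satisfies (\ref{balance}) with $X=J(\mu)+O(|h|^{1+p_*})$, because $(U_\mu')^{p-1}$ vanishes linearly at the endpoints. Since $\Theta'(\kappa)=0$, formulas (\ref{T}) and (\ref{QX}) give
$$Q(w_\mu)=\Theta(\kappa)J(\mu)+O\big(|K|^{1+p_*}+\mu^2K^2\big).$$
The convergence in $C^1$ follows from (\ref{profiles}).\qed

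\subsection*{Proof of Theorem~\ref{thm:unique}}

\head{Global minimizers}
Let $u_*$ be the restriction of $U_{\mu_*}$ to $[-T_-,T_+]$, rescaled to $[0,1]$. It is admissible because $K(\mu_*)=0$. It is odd if $\mu_*=0$, while $m_*=m(\mu_*)<1$ if $\mu_*>0$. By (\ref{T}) and (\ref{QX}) we have $Q(u_*)=\Theta(\kappa)J(\mu_*)$.

Every admissible $u$, normalized as in Lemma~\ref{lemma:normal}, satisfies
\begin{equation}\label{chain}
Q(u)=X\,\Theta(X/L)\ge\Theta(\kappa)X\ge\Theta(\kappa)J(\mu)\ge\Theta(\kappa)J(\mu_*).
\end{equation}
This proves that
\begin{equation}\label{lambda}
\lambda_W=\Theta(\kappa)J(\mu_*).
\end{equation}
Equality in (\ref{chain}) forces $\mu=\mu_*$, $X=J(\mu_*)$ and $L=X/\kappa=T$. Then (\ref{young}) gives $u'=f_{\mu_*}(u)$. A solution needs an interval of length $T$ to go from $y_-$ to $y_+$, and hence $u$ coincides with $u_*$ after rescaling.

So the global minimizers are the functions listed in the theorem. They are of class $C^1$, and thus they are local minimizers. In the rest of the proof $u$ is an arbitrary local minimizer.

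\head{The first integral}
Let $\varphi$ be continuous in $[0,1]$, with $\int u^{[a]}\varphi\,dx=0$. For small $\ep$ we define $u_\ep$ by
\begin{equation}\label{inner}
u_\ep\Big(x+\ep\int_0^x\varphi(t)\,dt\Big)=u(x).
\end{equation}
Then $u_\ep$ is admissible, it tends to $u$ in $C^1$ after rescaling to $[0,1]$, and
$$Q(u_\ep)=\Big(\int(1+\ep\varphi)\Big)^{\theta}\Big(\int|u'|^p(1+\ep\varphi)^{1-p}\Big)^{1/p}\Big(\int|u|^q(1+\ep\varphi)\Big)^{-1/q}.$$
The derivative at $\ep=0$ vanishes for all such $\varphi$. Hence, for some constant $c_0$,
$$\frac{|u'|^p}{p_*\|u'\|_p^p}+\frac{|u|^q}{q\|u\|_q^q}=\theta+c_0u^{[a]}.$$
After scaling $u$ and $x$, we can assume that $|u'|^p=F_\mu(u)$ in an interval $[0,L]$, for some $\mu\ge0$. In particular, all zeros of $u$ are simple.

\head{The Euler equation}
Since the zeros are simple, for all $v$ in a $C^1$ neighborhood of $u$ the set $\{|v|<\eta\}$ has measure at most $C\eta$. The functions $|v|^{a-1}$ are then uniformly integrable. So $v\mapsto\int v^{[a]}$ is of class $C^1$ in this neighborhood, with nonzero differential, even if $a<1$.

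By the Lagrange multiplier rule, $(u')^{[p-1]}$ is absolutely continuous, it vanishes at $0$ and $L$, and its derivative is a linear combination of $u^{[q-1]}$ and $|u|^{a-1}$. We identify the two coefficients by differentiating the first integral on both sides of a zero of $u$. We obtain
\begin{equation}\label{euler}
\big((u')^{[p-1]}\big)'=\frac{F_\mu'(u)}{p_*}\quad\text{where }u\ne0,\qquad u'(0)=u'(L)=0.
\end{equation}

\head{The value of $\mu$}
By (\ref{euler}) and the first integral, $F_\mu$ vanishes at $\min u$, $\max u$, $u(0)$ and $u(L)$, and it is nonnegative on the range of $u$. From the shape of $\psi$ we deduce that $\mu\in M$ and that the range is $[y_-,y_+]$. The set $\{y_-<u<y_+\}$ thus consists of $n\ge1$ intervals of equal length. In each of them $u$ runs monotonically from one of the values $y_\pm$ to the other.

By (\ref{euler}), $u$ takes the value $y_-$ only at isolated points, and the same is true for $y_+$ unless $\mu=\bar\mu$. Therefore
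$$0=\int_0^Lu^{[a]}\,dx\ge nK(\mu),$$
with equality unless $\mu=\bar\mu$. The case $\mu=\bar\mu$ requires $q<a<q_c$, and is excluded by Proposition~\ref{prop:J}(1). Hence $L=nT$ and $K(\mu)=0$, that is, $\mu\in\{0,\mu_*\}$.

\head{Monotonicity}
Suppose that $n\ge2$. Then $u(2T\pm x)=u(x)$ whenever both sides are defined. If $n=2$, we delete $[2T-\ep,2T]$ and stretch $[0,\ep]$ by a factor $2$. If $n\ge3$, we delete $[2T-\ep,2T+\ep]$ and stretch $[0,\ep]$ by a factor $3$.

In both cases we obtain a Lipschitz function $v$ in $[0,L]$, equimeasurable with $u$, with $\|v'\|_p<\|u'\|_p$. Since $u'$ is continuous and $u'(0)=0$, we have $v\to u$ in $W^{1,\infty}$ as $\ep\to0$. We now mollify $v-u$, and add a small constant to restore (\ref{constraint}). This gives admissible $C^1$ functions arbitrarily close to $u$ with a smaller quotient, a contradiction. Hence $n=1$.

\head{Conclusion}
It remains to exclude $\mu=0$ when $q>q_c$. In that case $u$ would be a translate of $w_0$, and Lemma~\ref{lemma:window} gives
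$$Q(w_\ep)-Q(w_0)=\tfrac12\Theta(\kappa)J''(0)\ep^2+o(\ep^2)<0$$
for small $\ep\neq0$. Hence $\mu=\mu_*$, and $u$ is a global minimizer.\qed

\section{Monotonicity of the asymmetry}\label{sec:branch}

In this section we prove Theorem~\ref{thm:branch}, so that $q>q_c$ throughout. Smoothness follows from $J''(\mu_*)>0$ and the implicit function theorem. By Proposition~\ref{prop:J}, for $\mu>0$ the number $K(\mu)$ has the sign of $m_*-m(\mu)$.

\head{Dependence of $m_*$ on $q$ and $r$}
We fix $m\in(0,1)$, and we choose $\mu$ so that $m(\mu)=m$. For $x\in(0,1)$ we set
$$R:=\frac{1-m^q}{1+m^a},\qquad\rho(x):=\frac{1-x^q}{1-m^q},\qquad\Gamma(x):=\frac{\rho(x)-1}{x^a}+\rho(x)\Big(\frac mx\Big)^a.$$
With $v=V(\mu)$, formula (\ref{vq}) gives
$$F_\mu(\pm vx)=v^q(1-R\pm Rx^a-x^q)=v^qRx^a(\Gamma(x)\pm1).$$
Hence $K(\mu)$ is a positive multiple of
$$\mathcal I:=\int_m^1\Big(\frac xm\Big)^{a/p_*}(\Gamma+1)^{-1/p}\,dx-\int_0^m\Big(\frac xm\Big)^{a/p_*}\Big[(\Gamma-1)^{-1/p}-(\Gamma+1)^{-1/p}\Big]dx.$$
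The square bracket is a positive decreasing function of $\Gamma>1$.

We have $\partial_q\log(1-x^q)=|\log x|/(x^{-q}-1)$, which is increasing in $x\in(0,1)$. So, as $q$ grows, $\rho$ and $\Gamma$ increase for $x>m$ and decrease for $x<m$. The first integrand decreases and the second one increases. Thus $\mathcal I$ is strictly decreasing in $q$.

Next, $\rho<1$ for $x>m$ and $\rho>1$ for $x<m$. So, as $a$ grows, $\Gamma$ decreases for $x>m$ and increases for $x<m$. Both factors of the first integrand increase, and both factors of the second one decrease. Thus $\mathcal I$ is strictly increasing in $r$.

Since $\mathcal I$ has the sign of $m_*-m$, we conclude that $m_*$ is strictly decreasing in $q$ and strictly increasing in $r$.

\head{Dependence of $m_*$ on $p$}
Neither $F_\mu$ nor $m(\mu)$ depends on $p$. For $\mu>0$ we take $\ell=F_\mu(y)$ as a new variable, and we get
$$K(\mu)=\int_0^{\max F_\mu}\ell^{-1/p}D(\ell)\,d\ell,\qquad D(\ell):=\sum_{F_\mu(y)=\ell}\frac{y^{[a]}}{|F_\mu'(y)|}.$$
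For $\ell>1$ all solutions of $F_\mu(y)=\ell$ are positive, so that $D(\ell)>0$. For $\ell<1$ the solutions are $\pm(1-\ell)^{1/q}V(\pm s)$, where $s:=\mu(1-\ell)^{a/q-1}$ increases with $\ell$, and (\ref{V}) gives
$$D(\ell)=(1-\ell)^{(a+1)/q-1}\,\Phi_1'(s).$$
Since $1<q-2a$, Lemma~\ref{lemma:Phi}(2) applies with $\beta=1$. Hence $D$ changes sign at most once, from negative to positive.

Now let $\mu=\mu_*(p,q,r)$. Then $K(\mu)=0$, so that the change of sign does occur, at some $\ell_0>0$. Let $\tilde p>p$ and $\ep:=1/p-1/\tilde p$. The value of $K(\mu)$ for the exponent $\tilde p$ is
$$\int_0^{\max F_\mu}(\ell^\ep-\ell_0^\ep)\,\ell^{-1/p}D(\ell)\,d\ell>0.$$
This means that $m_*(\tilde p,q,r)>m(\mu)=m_*(p,q,r)$.

\head{Dependence of $\lambda_W$ on $r$}
Let $\mu=\mu_*$. Since $K(\mu)=0$, from (\ref{lambda}) we obtain
$$\frac{\partial\lambda_W}{\partial r}=\Theta(\kappa)\frac{\partial J}{\partial a}(\mu)=\frac{\Theta(\kappa)\mu}{p_*}\int_{y_-}^{y_+}\frac{y^{[a]}}{F_\mu(y)^{1/p}}\log\frac{|y|}{|y_-|}\,dy.$$
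The integrand is positive for $y>|y_-|$. For $0<y<|y_-|$ the logarithm is negative and $F_\mu(y)>F_\mu(-y)$, so the values of the integrand at $y$ and $-y$ have a positive sum. This proves statement~(2).

\head{Behavior near the threshold}
Let $q\to q_c^+$. By (\ref{threshold}), (\ref{abel}) and Lemma~\ref{lemma:Phi}, there are $c_1,c_2>0$ such that $J''(0)\sim-c_1(q-q_c)$ and $J^{(4)}(0)\to c_2$. Moreover, uniformly for $q$ near $q_c$,
$$J'(\mu)/\mu=J''(0)+\tfrac16J^{(4)}(0)\mu^2+O(\mu^4).$$
Hence $J'$ has a positive zero with $\mu^2\sim6c_1(q-q_c)/c_2$. By uniqueness this zero is $\mu_*$, and
$$J(0)-J(\mu_*)\sim\frac{3c_1^2}{2c_2}(q-q_c)^2,\qquad1-m_*\sim\frac{2\mu_*}{q_c}.$$
Finally $\Theta(\kappa)J(0)=\lambda_P$. Indeed, both sides are independent of $r$, and they agree for large $r$ by (\ref{lambda}) and Theorem~\ref{thm:A}. This proves statement~(3).\qed

\section{Stability of minimizers}\label{sec:stab}

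In this section we prove Theorem~\ref{thm:stab}. The letters $c$ and $C$ denote positive constants that depend only on $p$, $q$, $r$. We set $\sigma:=4$ if $q=q_c$, and $\sigma:=2$ otherwise.

Let $b:=\min\{a,1\}$. For $y$ and $z$ in a bounded set we have the elementary inequality
\begin{equation}\label{power}
\big|(y+z)^{[a]}-y^{[a]}\big|\le C\min\big\{|z|^b,\,|y|^{b-1}|z|\big\}.
\end{equation}
For small $h$, the number $\omega(h)$ is comparable to the norm of $\min\{h^b,h|x|^{b-1}\}$ in $L^p((0,1))$.

\subsection*{Proof of the estimates}

\head{Reduction to functions close to $u_*$}
Since $d_\infty\le1$ and $d_p\le1$, we can assume that $\delta$ is small. We normalize $u$ as in Lemma~\ref{lemma:normal}. From (\ref{chain}) we get
$$(X/L-\kappa)^2+\big(X-J(\mu)\big)+\big(J(\mu)-J(\mu_*)\big)\le C\delta.$$
By Proposition~\ref{prop:J} it follows that
\begin{equation}\label{mu}
|\mu-\mu_*|\le C\delta^{1/\sigma},\qquad|K(\mu)|\le C|\mu-\mu_*|^{\sigma-1}\le C\delta^{1/2}.
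\end{equation}
We write $F$, $f$, $U$ for $F_\mu$, $f_\mu$, $U_\mu$. From (\ref{T}) and (\ref{young}) we obtain
\begin{equation}\label{LT}
|L-T|\le C\delta^{1/2},\qquad\int Y(u',f(u))\,dx\le C\delta.
\end{equation}

We translate $x$ so that $u(0)=0$. Let $[-L_-,L_+]$ be the domain of $u$, and let $z:=u-U$. We claim that
\begin{equation}\label{apriori}
L_\pm-T_\pm\to0\quad\text{and}\quad\|z\|_\infty\to0\qquad\text{as }\delta\to0.
\end{equation}
Indeed, take a sequence of normalized functions with $\delta\to0$, and rescale them to $[0,1]$. They are bounded in $W^{1,p}$, so a subsequence converges uniformly. By lower semicontinuity the limit is a minimizer. It has the same range as $u_*$, and a minimum point before a maximum point, so it is $u_*$ by Theorem~\ref{thm:unique}. Since $u_*$ has only one zero and $\mu\to\mu_*$, the claim follows.

In the next two steps we prove that
\begin{equation}\label{shape}
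\|z\|_\infty^2+\int Y(u',U')\,dx\le C\delta.
\end{equation}
We consider $x\ge0$, the case $x\le0$ being symmetric. Since $y_+$ is a simple zero of $F$, by (\ref{apriori}) we can fix $x_1>0$ and $y_1>0$ such that, for all small $\delta$,
\begin{itemize}
\item in $[0,x_1]$ the values of $u$ and $U$ are at distance at least $c$ from $y_\pm$,
\item in $[x_1,L_+]$ they belong to $[y_1,y_+]$, and $F'\le-c$ in $[y_1,y_+]$.
\end{itemize}

\head{Estimate near the zero}
Let $N(t):=\int_0^{|t|}s(1+s)^{p-2}\,ds$. This function is convex, and $N(2t)\le CN(t)$. For $\eta$ in a compact subset of $(0,+\infty)$, the quantities $Y(\xi,\eta)$ and $N(\xi-\eta)$ are comparable.

Let $e:=u'-f(u)$. For $x\in(0,x_1]$ we have $U^{-1}(u(x))-x=\int_0^xe/f(u)$, and hence $|z(x)|\le C\int_0^x|e|$. By Jensen's inequality and (\ref{LT}),
$$N\Big(\frac{z(x)}x\Big)\le\frac Cx\int_0^xN(e)\le\frac{C\delta}x.$$
It follows that $z^2\le CN(z)\le CxN(z/x)\le C\delta$.

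Since $U(x)\ge cx$, inequality (\ref{power}) gives $|f(u)-f(U)|\le Cx^{b-1}|z|$. Therefore
$$N\big(f(u)-f(U)\big)\le Cx^bN(z/x)\le Cx^{b-1}\delta.$$
Now $z'=e+f(u)-f(U)$ and $b>0$. We conclude that
$$\int_0^{x_1}Y(u',U')\,dx\le C\int_0^{x_1}N(z')\,dx\le C\delta.$$

\head{Estimate near the endpoint}
Let $G$ be a primitive of $F^{1/p_*}=f^{p-1}$. In $[y_1,y_+)$ we have $G''\le-c$. Hence, in $[x_1,L_+]$,
$$W:=G(U)+G'(U)z-G(u)\ge cz^2.$$
Moreover $W(x_1)\le Cz(x_1)^2\le C\delta$. Since $G'(U)=(U')^{p-1}$, a direct computation gives
$$W'+Y(u',U')-Y(u',f(u))=\frac{F(U)-F(u)}{p_*}+\big((U')^{p-1}\big)'z.$$
For $x<T_+$ the right-hand side equals $[F(U)+F'(U)z-F(u)]/p_*$, which is at most $Cz^2$. For $x>T_+$ it equals $-F(u)/p_*\le0$. Thus
$$W'+Y(u',U')\le Y(u',f(u))+CW$$
almost everywhere. Gronwall's lemma and (\ref{LT}) complete the proof of (\ref{shape}).

We now use the standard bound $Y(\xi,\eta)\ge c(\xi-\eta)^2(|\xi|+\eta)^{p-2}$, together with H\"older's inequality if $p<2$. From (\ref{shape}) we deduce that
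\begin{equation}\label{z}
\|z\|_\infty\le C\delta^{1/2},\qquad\|z'\|_p\le C\delta^{1/\max\{2,p\}}.
\end{equation}

\head{Position of the endpoints}
Let $h_\pm:=L_\pm-T_\pm$. By (\ref{LT}) we have $h_++h_-=O(\delta^{1/2})$. Since $|U|^{b-1}$ has a bounded integral, (\ref{constraint}), (\ref{power}) and (\ref{z}) give
$$O(\delta^{1/2})=\int_{-L_-}^{L_+}U^{[a]}\,dx=K(\mu)+A_+h_+-A_-h_-.$$
Here $A_\pm$ are mean values of $|U|^a$, which are close to $|y_\pm|^a$ by (\ref{apriori}). Solving this linear system and using (\ref{mu}), we find
\begin{equation}\label{h}
|h_+|+|h_-|\le C\delta^{1/2}.
\end{equation}

\head{Comparison with $u_*$}
Let $\widetilde U(\xi):=U(-L_-+L\xi)$ for $\xi\in[0,1]$. In view of (\ref{z}), it remains to compare $\widetilde U$ with $u_*$. We define $\zeta(\xi)$ and $\zeta_1(\xi)$ by
$$x_\mu(\zeta)=-L_-+L\xi,\qquad x_\mu(\zeta_1)=-T_-+T\xi.$$
Let $\zeta_*$ and $T_*$ denote $\zeta_1$ and $T$ for $\mu=\mu_*$. We set $\ep:=|\mu-\mu_*|$ and $\varrho:=\min\{\xi,1-\xi\}$.

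Let $[-Z,Z]$ be the interval where $U_0$ increases. Both $\zeta_1$ and $\zeta_*$ are uniformly bi-Lipschitz maps of $[0,1]$ onto $[-Z,Z]$. Their inverses agree at $\pm Z$, and the derivatives of the inverses differ by at most $C\ep$, because $\Lambda$ is smooth and positive. Together with (\ref{h}), this gives
\begin{equation}\label{zeta}
|\zeta-\zeta_1|\le C\delta^{1/2},\qquad|\zeta_1-\zeta_*|\le C\ep\varrho,\qquad|L-T_*|\le C(\delta^{1/2}+\ep).
\end{equation}
By (\ref{profiles}) we have
$$\widetilde U=U_0(\zeta)\,V\big(\mu U_0(\zeta)^{[a]}\big),\qquad\widetilde U'=L\cdot U_0'(\zeta)\cdot V\big(\mu U_0(\zeta)^{[a]}\big)^{q/p}.$$
The same formulas hold for $u_*$, with $\mu_*$, $T_*$, $\zeta_*$ in place of $\mu$, $L$, $\zeta$. The map $(\mu,t)\mapsto tV(\mu t^{[a]})$ is Lipschitz continuous, so that
\begin{equation}\label{final-sup}
\|\widetilde U-u_*\|_\infty\le C(\delta^{1/2}+\ep).
\end{equation}

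For the derivatives we compare the three factors, which are all bounded. The first one is covered by (\ref{zeta}).

For the second one we write $U_0'=H^\alpha$, with $\alpha:=1/(p-1)$. The function $H$ is Lipschitz continuous in $\re$, and both $H(\zeta_1)$ and $H(\zeta_*)$ are comparable to $\varrho$. Hence $|U_0'(\zeta_1)-U_0'(\zeta_*)|\le C\ep$. If $p\le2$, then $U_0'$ is Lipschitz continuous, and $|U_0'(\zeta)-U_0'(\zeta_1)|\le C\delta^{1/2}$. If $p>2$, then $\alpha<2/p<1$, and
$$|U_0'(\zeta)-U_0'(\zeta_1)|\le C\min\big\{\delta^{\alpha/2},\,\delta^{1/2}\varrho^{\alpha-1}\big\}\le C\delta^{1/p}\varrho^{\alpha-2/p}.$$
The function $\varrho^{\alpha-2/p}$ belongs to $L^p$, because $\alpha p>1$.

The third factors differ by at most $C\ep+C\mu_*|U_0(\zeta)^{[a]}-U_0(\zeta_*)^{[a]}|$. The last term is present only when $q>q_c$, and then $|\zeta-\zeta_*|\le C\delta^{1/2}$. Since $U_0(\zeta_*)$ has a single zero, which is simple, (\ref{power}) bounds the $L^p$ norm of this term by $C\omega(\delta^{1/2})$. Altogether,
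\begin{equation}\label{final-p}
\|\widetilde U'-u_*'\|_p\le C\big(\delta^{1/\max\{2,p\}}+\ep+\mu_*\,\omega(\delta^{1/2})\big).
\end{equation}
Since $\ep\le C\delta^{1/\sigma}$, all the estimates follow from (\ref{z}), (\ref{final-sup}) and (\ref{final-p}).

\subsection*{Proof of optimality}

Two admissible functions $u$ and $v$ in $[0,1]$ agree at some point, because $y^{[a]}$ is increasing. Hence
\begin{equation}\label{sup-grad}
\|u-v\|_\infty\le\|u'-v'\|_p.
\end{equation}
We construct three families that converge to $u_*$ in $W^{1,p}$. The minimizers close to $u_*$ are the functions $ku_*$ with $k$ close to $1$, so only these matter when we compute distances.

\head{Moving the zero}
Let $x_0$ be the zero of $u_*$. We choose a continuous function $\varphi$ that vanishes near $x_0$ and satisfies the three independent conditions
$$\int_0^1u_*^{[a]}\varphi\,dx=0,\qquad\int_0^1\varphi\,dx=0,\qquad\int_0^{x_0}\varphi\,dx=1.$$
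Let $u_\ep$ be given by (\ref{inner}) with $u=u_*$. Then $\delta(u_\ep)\le C\ep^2$, because $Q(u_\ep)$ is smooth in $\ep$ and minimal at $\ep=0$. Moreover $u_\ep(1)=u_*(1)$, and $u_\ep(x)=u_*(x-\ep)$ in a fixed neighborhood of $x_0$. Evaluating at $x_0$ and at $1$, for small $\ep>0$ we get
\begin{equation}\label{lower}
\|u_\ep-ku_*\|_\infty\ge c\,(\ep+|k-1|).
\end{equation}
By (\ref{sup-grad}), both distances are at least $c\,\delta(u_\ep)^{1/2}$.

Now let $q>q_c$ and $a<1$. For $y<0$ we have $F_{\mu_*}'(y)\ge a\mu_*|y|^{a-1}$. In a left neighborhood of $x_0$ this implies $u_*''(x)\ge c(x_0-x)^{a-1}$, and hence
$$u_*'(x)-u_\ep'(x)\ge c\,\ep\,(x_0-x+\ep)^{a-1}.$$
Therefore $\|u_\ep'-u_*'\|_p\ge c\,\omega(\ep)$. By (\ref{sup-grad}) and (\ref{lower}) we also have $|k-1|\le C\|u_\ep'-ku_*'\|_p$. The triangle inequality now gives
$$d_p(u_\ep)\ge c\,\omega(\ep)\ge c\,\omega\big(\delta(u_\ep)^{1/2}\big).$$

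\head{Adding a corner}
Let $u_\ep(x):=u_*(x)+(\ep-x)^++c_\ep$, where $c_\ep\in[-\ep,0]$ is chosen so that (\ref{constraint}) holds. Then $\delta(u_\ep)\le C\ep$. For $k$ close to $1$ we have $|u_\ep'-ku_*'|\ge1/2$ in $(0,\ep)$. Hence
$$d_p(u_\ep)\ge c\,\ep^{1/p}\ge c\,\delta(u_\ep)^{1/p}.$$

\head{The threshold}
Let $q=q_c$, and let $w_\mu$ be given by Lemma~\ref{lemma:window}, rescaled to $[0,1]$. Since $J'(\mu)=O(\mu^3)$, we have $\delta(w_\mu)\le C\mu^4$ and
$$w_\mu(0)+w_\mu(1)=V(\mu)-V(-\mu)+O(\mu^3)\sim2\mu/q.$$
Every minimizer $v$ is odd, so that $v(0)+v(1)=0$. By (\ref{sup-grad}), both distances are at least $c|\mu|\ge c\,\delta(w_\mu)^{1/4}$.

\medskip
For small $\delta$, each right-hand side in Theorem~\ref{thm:stab} is comparable to one of the rates realized by these families. This completes the proof.\qed

\end{document}
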